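\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bF}{\mathrm F}
\newcommand{\mrL}{\mathrm L}
\newcommand{\cL}{\mathcal L}
\newcommand{\mbL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{Normal Coercivity of Multicomponent Membranes:\\ a Proof by Mode Selection}
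\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the normal coercivity theorem of Chen, Doelman, Promislow and
Veerman for bilayers of the multicomponent functionalized energy. If coercivity fails, the
pigeonhole principle selects from each almost neutral perturbation a single tangential mode,
and these modes converge to a one-dimensional eigenfunction that the hypotheses forbid. The
argument needs no partition of unity and no resolvent bounds for the linearization at the
profile. It also removes the assumption that the product of the curvature bound and the reach
is small.
\end{abstract}

\section{Introduction}
A bilayer of amphiphilic molecules can deform at little energetic cost in two ways: its
mid-surface can move, which is called meander, or its width can oscillate along the surface,
which is called pearling. For a single species, modelled by the functionalized Cahn-Hilliard
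energy, both families of modes are neutral at leading order, \cite{HP15}, and lower order terms
decide whether the bilayer pearls, \cite{KP}. Lower bounds on the second variation away from the
neutral modes are a principal input to the nonlinear stability theory, \cite{CP}.

Biological membranes contain several species. Promislow and Wu suggested that a non-gradient
interaction between the species could suppress pearling, \cite{PW}. Chen, Doelman, Promislow and
Veerman established this in their main result, \cite[Theorem 3.5]{CDPV}: under a spectral
condition on the one-dimensional profile, the second variation is coercive off the meander modes
alone, uniformly in the width and the shape of the membrane.

Their proof, the only one we know of, is in the tradition of the spectral estimates for diffuse
interfaces, \cite{XC,dMS}, see also \cite{FL}. It cuts a perturbation into an inner and an outer
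part and bounds the inner, outer and mixed terms separately. The inner bound requires a second
splitting along the meander modes, uniform bounds on the inverses of a family of ordinary
differential operators, an equivalence between flat and curved $H^2$ norms, and a smallness
condition to absorb the curvature terms. A final interpolation recovers the $H^2$ norm.

In this paper we avoid these steps. We restrict an almost neutral perturbation to a thin collar
about the interface, without cutting it off, and keep just one term of its Laplace-Beltrami
expansion. That term is a function on an interval, so we can take its weak limit even though the
interface varies along the sequence. The Laplace-Beltrami expansion and the Fourier bound for the
far-field operator are taken from \cite{CDPV}. Proving an a priori estimate by contradiction with
the non-degeneracy of the profile is standard for the Allen-Cahn equation, see
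\cite[Section 5]{dPKW} and \cite[Section 8]{PaW}. Selecting one piece of a function by comparing
sums or averages is familiar from compactness arguments such as \cite{Lieb}, where the pieces are
localized in space. Here they are localized in tangential frequency.

\subsection{The Energy and its Bilayers}
Let $\Omega\subset\R^d$, $d\geq2$, be a box with periodic boundary conditions, $D$ a positive
diagonal $n\times n$ matrix, and $\bF:\R^n\to\R^n$ a smooth vector field. The coercivity theorem
of \cite{CDPV} concerns the multicomponent functionalized energy with its lower order
functionalization term set to zero,
\begin{equation}
\cF[\bu]=\frac12\int_\Omega\bigl|\eps^2D^2\Delta\bu-\bF(\bu)\bigr|^2\,dx.
\end{equation}
The cross section of a flat bilayer of zero energy is a homoclinic solution of
\begin{equation}\label{e:FW}
D^2\partial_z^2\bu=\bF(\bu).
\end{equation}
Following \cite{CDPV} we call \eqref{e:FW} the freeway system.

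In section 2 we state the hypotheses on the homoclinic orbit. In section 3 we wrap the orbit
around a curved interface and prove the coercivity estimate, Theorem~\ref{t:main}. The theorem of
\cite{CDPV} is the special case recorded in Corollary~\ref{c:CDPV}. In section 4, which the proof
does not use, we show that the spectral hypotheses cannot be dropped.

\subsection{Notation}
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without subscript refer to $L^2(\Omega)$,
and $^\dag$ marks an $L^2$ adjoint. On the periodic space $H^2(\Omega)$ we use the norm
\[
\|\bv\|_\eps^2:=\eps^4\|\Delta\bv\|^2+\|\bv\|^2 .
\]
By Fourier series, $\|\eps\nabla\bv\|$ and $\|\eps^2\nabla^2\bv\|$ are at most $\|\bv\|_\eps$.
In sections 2 and 3 the positive constants $c$ and $C$, and those implied by $O(\cdot)$, do not
depend upon $\eps$, the interface $\Gamma$, or the perturbation $\bv$.

\section{Homoclinic Orbits}
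Suppose that $\bF(0)=0$ and write $A_0:=\nabla_\bu\bF(0)$. The zero is \emph{normally hyperbolic}
if the linearization of \eqref{e:FW} there has no purely imaginary eigenvalues, that is, if
$A_0+tD^2$ is invertible for all $t\geq0$. In this case $(1+t)(A_0+tD^2)^{-1}$ is continuous on
$[0,\infty)$ and tends to $D^{-2}$, so that
\begin{equation}\label{e:C0}
C_0:=\sup_{t\geq0}\,(1+t)\bigl|(A_0+tD^2)^{-1}\bigr|<\infty .
\end{equation}
Let $\bu_*$ be a non-constant solution of \eqref{e:FW} with $(\bu_*,\partial_z\bu_*)\to0$ as
$|z|\to\infty$. The linearization about $\bu_*$ is
\[
\mrL:=D^2\partial_z^2-\nabla_\bu\bF(\bu_*):H^2(\R)\to L^2(\R).
\]

\begin{ass}\label{a:spec}
The origin is a normally hyperbolic zero of $\bF$, the point spectrum of $D^{-2}\mrL$ meets
$[0,\infty)$ only at $0$, and $\ker\mrL$ is spanned by $\psi_1:=\partial_z\bu_*$.
\end{ass}

\section{Normal Coercivity of Freeway Manifolds}
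In this section we introduce the admissible interfaces, compare the linearization about a curved
bilayer with its flat counterpart, and prove the coercivity estimate.

\subsection{Interfaces and their dressings}
For a closed, oriented, embedded $C^4$ hypersurface $\Gamma\subset\Omega$ with unit normal $\nu$,
we denote the eigenvalues of $d\nu$ by $\kappa_1,\dots,\kappa_{d-1}$, their sum by $H$, and the
surface measure by $ds$.

\begin{defn}\label{d:adm}
Fix $K,\ell>0$ with $2\ell K<1$. The class $\cG_{K,\ell}$ consists of those $\Gamma$ for which
$|\kappa_i|\leq K$, $|\nabla_sH|\leq(d-1)K$, and the map $(s,r)\mapsto x=s+r\nu(s)$ is injective
from $\Gamma\times(-2\ell,2\ell)$ into $\Omega$. The image of this map is the reach of $\Gamma$.
\end{defn}

This class contains the admissible interfaces of \cite[Definition 3.1]{CDPV}, whose area and
whose curvatures in $W^{4,\infty}$ are bounded by $K$. On the reach we write $r=\eps z$, so that
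\begin{equation}\label{e:J}
dx=\eps J\,ds\,dz,\qquad J=\prod_{i=1}^{d-1}(1+r\kappa_i),\qquad
c\leq J\leq C,\qquad|\partial_rJ|\leq C.
\end{equation}
Fix a smooth $\xi:\R\to[0,1]$ that equals $1$ on $[-\ell,\ell]$ and vanishes outside
$(-2\ell,2\ell)$. The \emph{dressing} of $\Gamma$ is $\bu_\Gamma:=\xi(r)\bu_*(z)$, extended by
zero to $\Omega$, and the dressings of all $\Gamma\in\cG_{K,\ell}$ form the \emph{freeway
manifold}. The second variation of $\cF$ at $\bu_\Gamma$ is the quadratic form
\[
\langle\mbL\bv,\bv\rangle=\|\cL\bv\|^2-\int_\Omega
E\cdot\nabla_\bu^2\bF(\bu_\Gamma)(\bv,\bv)\,dx,
\]
where
\[
\cL:=\eps^2D^2\Delta-\nabla_\bu\bF(\bu_\Gamma),\qquad
E:=\eps^2D^2\Delta\bu_\Gamma-\bF(\bu_\Gamma).
\]
The residual $E$ vanishes off the reach. On functions of $r$ the Laplacian acts as
$\partial_r^2+J^{-1}(\partial_rJ)\partial_r$, so on the reach \eqref{e:FW} gives
$E=\xi\bF(\bu_*)-\bF(\xi\bu_*)+O(\eps)$. The first two terms cancel for $|z|\leq\ell/\eps$ and are
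$O(|\bu_*(z)|)$ elsewhere. Hence $E\to0$ uniformly in $x$ and $\Gamma$ as $\eps\to0$, and
\begin{equation}\label{e:square}
\langle\mbL\bv,\bv\rangle=\|\cL\bv\|^2+o(1)\|\bv\|^2 .
\end{equation}

We work on the collar $\Gamma\times I$, with the measure $ds\,dz$, where
\[
I:=(-\eps^{-1/2},\eps^{-1/2}),\qquad \sqrt\eps<\min(1,\ell).
\]
As $\eps\to0$ the collar shrinks in the variable $r$ while $I$ exhausts the $z$ axis.

\begin{lem}\label{l:flat}
Let $\|\bv\|_\eps^2\leq\eps$ and set $\bw(s,z):=\bv(s+\eps z\nu(s))$. Then, in
$L^2(\Gamma\times I)$, the functions $\bw$, $\partial_z\bw$, $\partial_z^2\bw$ and
$\eps^2\Delta_s\bw$ are $O(1)$, and
\[
(\mrL+\eps^2D^2\Delta_s)\bw=\cL\bv+O(\sqrt\eps).
\]
\end{lem}

\begin{proof}
By density we may take $\bv$ smooth. If $e_i$ are orthonormal principal directions at $s$, the
chain rule gives $\partial_z\bw=\eps\nabla\bv\cdot\nu$,
$\partial_z^2\bw=\eps^2\nabla^2\bv(\nu,\nu)$, and
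\[
\Delta_s\bw=\sum_i(1+r\kappa_i)^2\,\nabla^2\bv(e_i,e_i)+\nabla\bv\cdot\Delta_s(s+r\nu).
\]
The vector $\Delta_s(s+r\nu)$ is $O(1)$, by the classical identities $\Delta_ss=-H\nu$ and
$\Delta_s\nu=\nabla_sH-(\sum_i\kappa_i^2)\nu$. Since $\Delta\bv$ is the trace of $\nabla^2\bv$ in
the frame $e_1,\dots,e_{d-1},\nu$, and $|r|<\sqrt\eps$ on the collar, we have
\[
\bigl|\partial_z^2\bw+\eps^2\Delta_s\bw-\eps^2\Delta\bv\bigr|
\leq C\sqrt\eps\,\bigl(|\eps^2\nabla^2\bv|+|\eps\nabla\bv|\bigr).
\]
By \eqref{e:J}, each of $\bv$, $\eps\nabla\bv$ and $\eps^2\nabla^2\bv$ is $O(1)$ in
$L^2(\Gamma\times I)$. Both claims follow, as $\bu_\Gamma=\bu_*(z)$ on the collar.
\end{proof}

\subsection{The coercivity estimate}
Let $\{\theta_j\}_{j\geq0}$ be an orthonormal basis of $L^2(\Gamma)$ with
$-\Delta_s\theta_j=\beta_j^2\theta_j$ and $0=\beta_0\leq\beta_1\leq\cdots$, and write
$k_j:=\eps^2\beta_j^2$.

\begin{thm}\label{t:main}
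Let Assumption~\ref{a:spec} hold and let $\phi\in L^2(\R)$ satisfy
$\langle\psi_1,\phi\rangle_{L^2(\R)}\neq0$. For any $K,\ell>0$ with $2\ell K<1$ and any
$\gamma_0>0$ there are $\eps_0,\mu>0$ such that
\begin{equation}\label{e:coer}
\langle\mbL\bv,\bv\rangle\geq\mu\bigl(\eps^4\|\Delta\bv\|^2+\|\bv\|^2\bigr)
\end{equation}
whenever $\eps\in(0,\eps_0)$, $\Gamma\in\cG_{K,\ell}$, and $\bv\in H^2(\Omega)$ satisfies
\begin{equation}\label{e:orth}
\bigl\langle\bv,\,\xi(\eps z)\phi(z)\theta_j(s)\bigr\rangle=0
\end{equation}
for all $j\geq0$ with $k_j\leq\gamma_0$.
\end{thm}

\begin{proof}
By \eqref{e:square} it suffices to show that $\|\cL\bv\|\geq c\|\bv\|_\eps$ for such $\bv$ and
small $\eps$. If this is false, there is a sequence of triples $(\eps,\Gamma,\bv)$, whose index we
suppress, that satisfies the constraints \eqref{e:orth} and
\[
\eps\to0,\qquad\|\bv\|_\eps^2=\eps,\qquad\|\cL\bv\|^2=o(\eps).
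\]
As in Lemma~\ref{l:flat}, $\bw(s,z)$ denotes $\bv$ in the coordinates of the reach.

\medskip\noindent
\emph{Step 1: Mass near the interface.}
Fourier series on $\Omega$ and \eqref{e:C0} give
\[
\|\bv\|_\eps\leq C_0\|(\eps^2D^2\Delta-A_0)\bv\|
\leq C_0\|\cL\bv\|+C_0\|(\nabla_\bu\bF(\bu_\Gamma)-A_0)\bv\|.
\]
Since $\bu_*$ decays, there is a fixed $R$ such that
$C_0|\nabla_\bu\bF(\bu_\Gamma)-A_0|\leq\frac12$ outside the layer $\{|z|<R\}$. Therefore
$\frac12\|\bv\|_\eps\leq C_0\|\cL\bv\|+C\|\bv\|_{L^2(\{|z|<R\})}$. Dividing by $\sqrt\eps$ and
using \eqref{e:J}, we find that far enough along the sequence $(-R,R)\subset I$ and
\begin{equation}\label{e:mass}
\|\bw\|_{L^2(\Gamma\times(-R,R))}\geq c.
\end{equation}

\medskip\noindent
\emph{Step 2: Three sums over the modes.}
Set $\bw_j(z):=\int_\Gamma\bw\,\theta_j\,ds$, and measure the mass, size and defect of this mode by
\begin{align*}
m_j&:=\|\bw_j\|^2_{L^2(-R,R)},\\
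a_j&:=\|\bw_j\|^2_{H^2(I)}+k_j^2\|\bw_j\|^2_{L^2(I)},\\
b_j&:=\|(\mrL-k_jD^2)\bw_j\|^2_{L^2(I)}
+\mathbf 1_{\{k_j\leq\gamma_0\}}\langle\bw_j,\phi\rangle_{L^2(I)}^2 .
\end{align*}
We claim that
\begin{equation}\label{e:sums}
\sum_jm_j\geq c,\qquad\sum_ja_j\leq C,\qquad\sum_jb_j\to0 .
\end{equation}
Apart from the last term of $b_j$, this is Parseval's identity applied to \eqref{e:mass} and to
Lemma~\ref{l:flat}. For that term, let $k_j\leq\gamma_0$ and subtract $\eps^{-1}$ times
\eqref{e:orth} to obtain
\[
\langle\bw_j,\phi\rangle_{L^2(I)}=\int_\Gamma h\,\theta_j\,ds,\qquad
h(s):=\int_{|z|<2\ell/\eps}(\mathbf 1_I-\xi J)\,\bw\cdot\phi\,dz.
\]
By \eqref{e:J}, the factor $\mathbf 1_I-\xi J$ is $O(\sqrt\eps)$ on $I$ and $O(1)$ elsewhere, and
the integral of $|\bw|^2\,ds\,dz$ over the reach is $O(1)$. The inequalities of Bessel and
Cauchy-Schwarz complete the proof of \eqref{e:sums}:
\[
\sum_{k_j\leq\gamma_0}\langle\bw_j,\phi\rangle_{L^2(I)}^2\leq\|h\|^2_{L^2(\Gamma)}
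\leq C\bigl(\eps\|\phi\|^2_{L^2(\R)}+\|\phi\|^2_{L^2(\R\setminus I)}\bigr)\to0 .
\]

\medskip\noindent
\emph{Step 3: Selection of one mode.}
Put $\eta:=\eps+\sum_jb_j$, which is positive and tends to zero. By \eqref{e:sums} there is a
constant $M$, the same along the sequence, for which $\sum_j(a_j+b_j/\eta)<M\sum_jm_j$. Hence for
each triple some index $j$ satisfies
\[
a_j+b_j/\eta<Mm_j .
\]
In particular $m_j>0$. For this index $\bff:=\bw_j/\sqrt{m_j}$ and $k:=k_j$ obey
\begin{gather}
\|\bff\|_{L^2(-R,R)}=1,\qquad\|\bff\|^2_{H^2(I)}+k^2\leq M,\label{e:bdd}\\
\|(\mrL-kD^2)\bff\|^2_{L^2(I)}+\mathbf 1_{\{k\leq\gamma_0\}}\langle\bff,\phi\rangle^2_{L^2(I)}
\leq M\eta\to0.\label{e:defect}
\end{gather}

\medskip\noindent
\emph{Step 4: The limit.}
Extend each of $\bff,\bff',\bff''$ by zero outside $I$. By \eqref{e:bdd}, along a subsequence the
three extensions converge weakly in $L^2(\R)$ and $k\to k_*\geq0$. Since $I$ exhausts $\R$, the
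limits are $\bff_*,\bff_*',\bff_*''$ for some $\bff_*\in H^2(\R)$. Rellich's theorem on $(-R,R)$
shows that $\bff_*\neq0$, and \eqref{e:defect} yields $\mrL\bff_*=k_*D^2\bff_*$. By
Assumption~\ref{a:spec}, $k_*=0$ and $\bff_*$ is a non-zero multiple of $\psi_1$. But then
$k\leq\gamma_0$ eventually, so \eqref{e:defect} also yields
$\langle\bff_*,\phi\rangle_{L^2(\R)}=0$. This contradicts
$\langle\psi_1,\phi\rangle_{L^2(\R)}\neq0$.
\end{proof}

The theorem of \cite{CDPV} follows on taking $\phi$ to be the adjoint eigenfunction.

\begin{cor}\label{c:CDPV}
Let Assumption~\ref{a:spec} hold, and let $0$ be a simple eigenvalue of $\mrL$ with adjoint
eigenfunction $\psi_1^\dag$. For any $K,\ell>0$ with $2\ell K<1$ and any $\gamma_0>0$ there are
$\eps_0,\mu>0$ such that \eqref{e:coer} holds for all $\eps\in(0,\eps_0)$, all
$\Gamma\in\cG_{K,\ell}$, all $N$ with $\eps^2\beta_N^2>\gamma_0$, and all $\bv\in H^2(\Omega)$
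that are $L^2(\Omega)$-orthogonal to
\[
X_N^\dag:=\operatorname{span}\bigl\{\xi(\eps z)\psi_1^\dag(z)\theta_j(s)\ :\ 0\leq j\leq N\bigr\}.
\]
\end{cor}

\begin{proof}
The operator $\mrL:H^2(\R)\to L^2(\R)$ is a compact perturbation of $D^2\partial_z^2-A_0$, which is
invertible by \eqref{e:C0}. By the Fredholm alternative its range is $\{\psi_1^\dag\}^\perp$. A
simple eigenvalue has no generalized eigenfunction, so $\psi_1$ is not in this range, and
Theorem~\ref{t:main} applies with $\phi=\psi_1^\dag$. Finally, $k_j\leq\gamma_0$ implies $j<N$.
\end{proof}

\begin{rmk}\label{r:conv}
Corollary~\ref{c:CDPV} is \cite[Theorem 3.5]{CDPV} without the requirements that $\ell K$ be
sufficiently small and that $\eps^2\beta_N^2<2\gamma_0$. Neither proof gives an explicit value of
$\mu$. We follow two conventions of the proof in \cite{CDPV}. The space $X_N^\dag$ includes the
mode $j=0$, although the displayed definition there starts from $j=1$. Simplicity is algebraic, so
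that $\langle\psi_1,\psi_1^\dag\rangle_{L^2(\R)}\neq0$. Proposition~\ref{p:sharp} shows that the
estimate is false if either convention is dropped. If simplicity and the adjoint eigenfunction are
referred to $D^{-2}\mrL$ instead of $\mrL$, the same proof applies with $\phi=D^2\psi_1^\dag$.
\end{rmk}

\section{Loss of Coercivity}
In this section we reverse the construction, and turn an eigenfunction of the one-dimensional
problem into an almost neutral perturbation of the membrane. We do not impose
Assumption~\ref{a:spec}.

\begin{prop}\label{p:sharp}
Fix $\Gamma\in\cG_{K,\ell}$, $\phi\in L^2(\R)$ and $\gamma_0>0$, and let $\bff\in H^2(\R)$ be a
non-zero solution of $\mrL\bff=kD^2\bff$. In each of the following cases there are no
$\eps_0,\mu>0$ for which \eqref{e:coer} holds for all $\eps\in(0,\eps_0)$ and all $\bv$ satisfying
the stated constraints:
\begin{enumerate}[(i)]
\item $k>\gamma_0$, and \eqref{e:orth} is imposed for $k_j\leq\gamma_0$;
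\item $k=0$, $\langle\bff,\phi\rangle_{L^2(\R)}=0$, and \eqref{e:orth} is imposed for all $j\geq0$;
\item $k=0$, and \eqref{e:orth} is imposed for all $j\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\bg\in C_c^\infty(\R)$ close to $\bff$ in $H^2(\R)$, with $\bg\perp\phi$ in case (ii). In
case (i) let $j\to\infty$ with $\eps=\sqrt k/\beta_j$, and in the other cases let $j=0$ and
$\eps\to0$. Thus $k_j=k$ throughout. For small $\eps$ the function $\bv:=\bg(z)\theta_j(s)/J$ is
supported in the collar, and by \eqref{e:J}
\[
\langle\bv,\xi\phi\theta_i\rangle=\eps\,\delta_{ij}\langle\bg,\phi\rangle_{L^2(\R)},
\]
so the constraints hold. We now allow constants to depend upon $\Gamma$, $k$ and $\bg$. Elliptic
regularity on $\Gamma$ gives $\eps^m\|\theta_j\|_{H^m(\Gamma)}\leq C$ for $m=0,1,2$, while
$J^{-1}=1+O(\eps)$ in $C^2(\Gamma\times\operatorname{supp}\bg)$. Consequently
$\|\bv\|_\eps^2\leq C\eps$ and, in $L^2(\Gamma\times I)$,
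\[
(\mrL+\eps^2D^2\Delta_s)(\bg\theta_j/J)=\theta_j\,(\mrL-kD^2)\bg+O(\eps).
\]
From Lemma~\ref{l:flat}, \eqref{e:J} and \eqref{e:square} we deduce that
\[
\frac{\langle\mbL\bv,\bv\rangle}{\|\bv\|^2}\longrightarrow
\frac{\|(\mrL-kD^2)\bg\|^2_{L^2(\R)}}{\|\bg\|^2_{L^2(\R)}},
\]
and the right-hand side tends to zero as $\bg\to\bff$.
\end{proof}

Case (i) is pearling. Case (ii) occurs if $\langle\psi_1,\phi\rangle_{L^2(\R)}=0$ or if $\ker\mrL$
has dimension greater than one. For an orbit homoclinic to a normally hyperbolic zero, the
remaining hypotheses of Theorem~\ref{t:main} are therefore necessary, as well as sufficient, for
its conclusion to hold for every $\gamma_0>0$.

\end{document}
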